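\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\om}{\overline{\omega}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\title[Determinant bundles of abelian schemes]
{A short proof of the torsion bounds for determinant bundles
of abelian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Polishchuk's bounds for the order of the
determinant class of a symmetric ample line bundle on an abelian scheme,
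in the sharp form due to Maillot and R\"ossler and over an arbitrary base.
Their proof rests on the Adams--Riemann--Roch theorem, on Polishchuk's
isogeny formula and on the theorem of Faltings and Chai. We show that a
single cancellation in the Grothendieck ring makes the last two
unnecessary. The criterion for the absence of $3$-torsion is obtained
by splitting the bundle of theta functions into three eigenbundles.
\end{abstract}

\maketitle

Consider an abelian scheme $\pi:A\to S$ of relative dimension $g\ge 1$
with zero section $e$. We call a line bundle $L$ on $A$ {\it admissible}
if it is relatively ample, $[-1]^*L\simeq L$ and $e^*L\simeq\OO_S$.
For such $L$ put $d=\rk\pi_*L$ and
$$\Delta(L)=2\cdot\det\pi_*L+d\cdot\om_A\in\Pic(S),$$
where $\om_A=e^*\omega_{A/S}$.
The equality $4d^3\cdot\Delta(L)=0$ is a theorem of Faltings and Chai
(\cite{FC}, I, 5.1). For complex families, Kouvidakis \cite{K} obtained
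bounds independent of $d$ by analytic means. Over a general base,
Polishchuk (\cite{P}, Theorem 0.1) proved that $\Delta(L)$ is killed by
an integer $N(g)$ depending on $g$ alone, and also by
$2^{2+3v_2(d)}d'$. Here $d'$ is an explicit product of powers of the primes
$p\mid d$ with $p\equiv-1\pmod 4$ and $p\le\max(2g-1,3)$, in which $3$
has exponent $v_3(d)$. Later Maillot and R\"ossler \cite{MR} showed that
the best value of $N(g)$ is $12$. They assumed $S$ quasi-projective over
a noetherian ring, and Tang \cite{T} extended their result to locally
noetherian bases. Our purpose is to give a simpler proof of these bounds,
which we state as follows.

\begin{thm}\label{main1}
Let $L$ be an admissible line bundle on an abelian scheme over any
scheme $S$. Then
$$4\cdot\gcd(3,d)\cdot\Delta(L)=0.$$
\end{thm}

When $3$ is invertible on $S$ one can say more. In this case the
$3$-primary part of the kernel of the polarization $\phi_L:A\to\hat A$
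is \'etale, with geometric fibers
$(\Z/3^{n_1}\times\dots\times\Z/3^{n_g})^2$, where $n_1\le\dots\le n_g$
and $\sum n_i=v_3(d)$. The locally constant sequence
$(3^{n_1},\dots,3^{n_g})$ is the {\it $3$-type} of $L$.

\begin{thm}\label{main2}
Suppose in addition that $3$ is invertible on $S$ and that the $3$-type
of $L$ is nowhere of the form $(1,\dots,1,3^k)$ with $k>0$. Then
$4\cdot\Delta(L)=0$.
\end{thm}

\begin{rems}
1. The number $4\gcd(3,d)$ divides both $12$ and $2^{2+3v_2(d)}d'$, so
Theorem \ref{main1} contains both parts of Theorem 0.1 of \cite{P}.
It also shows that the $p$-primary component of $\Delta(L)$ is zero for
$p\ge5$ and is killed by $3$ for $p=3$. Together with Theorem
\ref{main2}, applied over $S[\frac13]$, this gives Theorem 0.2 and
Corollary 0.3 of \cite{P}.

\noindent
2. Over locally noetherian bases both theorems follow by combining
\cite{FC}, \cite{P}, \cite{MR} and \cite{T}. Our contribution is the proof.
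\end{rems}

The closest earlier proof is that of \cite{MR}. Besides the
Adams--Riemann--Roch theorem it has two inputs. The first is the isogeny
formula (\cite{P}, Theorem 1.1), which is proved by means of the
Fourier--Mukai transform and norms of cubical line bundles. The second is
the theorem of Faltings and Chai, which needs a separate study of the
function $n\mapsto\Delta(L^n)$. We keep the Riemann--Roch computation of
\cite{MR} and use neither of these inputs. That computation inverts the
degree of the isogeny $\alpha$ under consideration, and once the degree is
inverted, $\alpha_*\OO_A$ is a unit in $K_0(A)$. Cancelling this unit
gives in a few lines all we need to know about isogenies
(section \ref{isog}). The outcome is one identity, valid for every
endomorphism that pulls $L$ back to a power of itself, and Theorem
\ref{main1} follows by applying it to four integer matrices
(section \ref{meth}). Section \ref{base} removes the assumption that $S$
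is quasi-projective. Theorem \ref{main2}, which is not treated in
\cite{MR}, is proved in section \ref{three}.

\medskip
\noindent
{\bf Notation}. Picard groups are written additively, and $G[\frac1k]$
means $G\otimes\Z[\frac1k]$ for an abelian group $G$. The letter $\pi$
stands for the structure morphism of any $S$-scheme, and $A_n$ for the
kernel of $[n]:A\to A$. After decomposing $S$ we take $g$ and $d$ to be
constant. We put $\Omega=e^*\Omega^1_{A/S}$, so that
$\Omega^1_{A/S}\simeq\pi^*\Omega$ and $\om_A=\det\Omega$. A relatively
ample line bundle on $A$ has no higher direct images, and its direct image
is a vector bundle whose formation commutes with base change
(\cite{GIT}, Proposition 6.13). In particular $\Delta(L)$ commutes with
base change.

\section{Direct images under isogenies}\label{isog}

In this section and the next, $S$ is quasi-projective over $\Z$ and $L$ is
an admissible line bundle on $A$. Thus $A$ is also quasi-projective over
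$\Z$. We write $K_0$ for the Grothendieck ring of vector bundles. The
push-forward $\pi_*:K_0(A)\to K_0(S)$ satisfies the projection formula,
and on bundles without higher direct images it is the usual direct image.

\begin{prop}\label{cancel}
Let $\alpha:A\to A$ be an isogeny of degree $n$ with kernel $H$. Then
\begin{enumerate}
\item $[\pi_*\alpha^*L]=[\pi_*\OO_H]\cdot[\pi_*L]$ in $K_0(S)[\frac1n]$;
\item $2\cdot\det\pi_*\OO_H=0$ in $\Pic(S)$.
\end{enumerate}
\end{prop}

Recall that if $X$ is quasi-projective over $\Z$, then every element of
rank zero in $K_0(X)$ is nilpotent (\cite{FL}, V, Corollary 3.10). Hence an
element of rank $n>0$ is invertible in $K_0(X)[\frac1n]$.

\begin{proof}[Proof of Proposition \ref{cancel}]
(1) Put $E=\alpha_*\OO_A$, a vector bundle of rank $n$. The map
$$A\times_SH\to A\times_{\alpha,A,\alpha}A,\qquad (x,h)\mapsto(x,x+h),$$
is an isomorphism. Both sides are finite over $A$ by way of $\alpha(x)$,
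and taking the direct images of their structure sheaves we find
$$E\otimes\pi^*\pi_*\OO_H\simeq E\otimes E.$$
Cancelling the unit $[E]$ gives $[E]=\pi^*[\pi_*\OO_H]$ in
$K_0(A)[\frac1n]$. Now multiply by $[L]$, use
$E\otimes L\simeq\alpha_*\alpha^*L$, and apply $\pi_*$.

(2) The relative dualizing sheaf
$\omega_{A/S}\otimes\alpha^*\omega_{A/S}^{-1}$ of $\alpha$ is trivial,
because $\omega_{A/S}$ comes from $S$. By duality for the finite flat
morphism $\alpha$, the bundle $E$ is isomorphic to its dual. The same is
then true of $e^*E=\pi_*\OO_H$.
\end{proof}

\begin{rem}
The identity for $E\otimes E$ is the familiar one satisfied by any torsor.
The invertibility of the direct image of the structure sheaf is also
exploited by Pink and R\"ossler (\cite{PR}, section 3), for the relative
Frobenius morphism.
\end{rem}

\section{The method of Maillot and R\"ossler}\label{meth}

Here we prove Theorem \ref{main1} for $S$ quasi-projective over $\Z$.
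It is a consequence of the following identity.

\begin{thm}\label{key}
Let $\alpha$ be an endomorphism of $A$ such that $\alpha^*L\simeq L^k$
for some $k\ge2$, and let $H=\ker\alpha$. Then
$$\frac{k^g(k-1)}{2}\cdot\Delta(L)=d\cdot\det\pi_*\OO_H
\quad\text{in }\Pic(S)[\tfrac1k].$$
\end{thm}

We first recall the Riemann--Roch theorem in the form we need. The Adams
operation $\psi^k$ is the natural ring endomorphism of $K_0$ sending a line
bundle $\ell$ to $\ell^k$. The Bott class $\theta^k(F)\in K_0$ of a vector
bundle $F$ is natural, is multiplicative in exact sequences, and satisfies
$\theta^k(\ell)=1+\ell+\dots+\ell^{k-1}$. For a smooth projective morphism
$\pi:X\to S$ and $x\in K_0(X)$, the Adams--Riemann--Roch theorem
(\cite{FL}, V, Theorem 7.6) states that
\begin{equation}\label{arr}
\psi^k(\pi_*x)=\pi_*\bigl(\theta^k(\Omega^1_{X/S})^{-1}\cdot\psi^kx\bigr)
\quad\text{in }K_0(S)[\tfrac1k].
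\end{equation}
The splitting principle gives the rules
$$\det(xy)=\rk x\cdot\det y+\rk y\cdot\det x,\qquad
\det\psi^kx=k\cdot\det x,\qquad \rk\psi^kx=\rk x.$$
Since $\theta^k(\ell)$ has rank $k$ and determinant
$\frac{k(k-1)}2\cdot\ell$, it also shows that $\theta^k(\Omega)$ has rank
$k^g$ and determinant $\frac{k^g(k-1)}2\cdot\om_A$.

\begin{proof}[Proof of Theorem \ref{key}]
As $\alpha^*L$ is relatively ample, $\alpha$ is an isogeny. Comparing
Euler characteristics on the fibers, we see that its degree is $k^g$.
Apply \eqref{arr} to $x=[L]$, with $\Omega^1_{A/S}\simeq\pi^*\Omega$, and
then Proposition \ref{cancel}(1):
$$\theta^k(\Omega)\cdot\psi^k[\pi_*L]=[\pi_*L^k]
=[\pi_*\OO_H]\cdot[\pi_*L]\quad\text{in }K_0(S)[\tfrac1k].$$
Taking determinants of the outer terms, we get
$$k^{g+1}\cdot\det\pi_*L+d\cdot\frac{k^g(k-1)}2\cdot\om_A
=k^g\cdot\det\pi_*L+d\cdot\det\pi_*\OO_H,$$
which is the assertion. (The computation of the left side is the one made
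in \cite{MR}, 3.1, when $k$ is a square.)
\end{proof}

Suitable endomorphisms come from sums of squares, as in Zarhin's trick and
in \cite{FC}. The line bundle $L_r=L\boxtimes\dots\boxtimes L$ on $A^r$ is
admissible. We have $\pi_*L_r=(\pi_*L)^{\otimes r}$ and
$\om_{A^r}=r\cdot\om_A$, so that
$$\Delta(L_r)=rd^{r-1}\cdot\Delta(L).$$
Let $p_i:A^r\to A$ be the projections. Since $L$ is symmetric and trivial
along $e$, the theorem of the cube gives, for any integers $a_i$,
$$\Bigl(\sum_i a_ip_i\Bigr)^*L=\sum_i a_i^2\cdot p_i^*L
+\sum_{i<j}a_ia_j\cdot\bigl((p_i+p_j)^*L-p_i^*L-p_j^*L\bigr).$$
Let $C$ be an integer $r\times r$ matrix with $C^tC=k\cdot I$, viewed as an
endomorphism of $A^r$. Summing the last formula over the rows of $C$ we get
$C^*L_r\simeq L_r^k$. So Theorem \ref{key} for $(A^r,L_r)$ reads
\begin{equation}\label{mat}
\frac{k^{rg}(k-1)}2\cdot rd^{r-1}\cdot\Delta(L)
=d^r\cdot\det\pi_*\OO_{\ker C}\quad\text{in }\Pic(S)[\tfrac1k].
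\end{equation}
By Proposition \ref{cancel}(2), the right side is killed by $2$, and it
vanishes if $k$ or $d$ is even.

\begin{proof}[Proof of Theorem \ref{main1} for $S$ quasi-projective over $\Z$]
We use the matrices
$$(2),\qquad
\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
(3),\qquad
\begin{pmatrix}0&1&1&1\\-1&0&-1&1\\-1&1&0&-1\\-1&-1&1&0\end{pmatrix},$$
for which $k=4,\ 2,\ 9,\ 3$ respectively.

For the first two, \eqref{mat} says that $3\cdot\Delta(L)$ and
$d\cdot\Delta(L)$ vanish in $\Pic(S)[\frac12]$. Therefore
\begin{equation}\label{odd}
\gcd(3,d)\cdot\Delta(L)=0\quad\text{in }\Pic(S)[\tfrac12].
\end{equation}

The third matrix shows that in $\Pic(S)[\frac13]$ we have
$8\cdot\Delta(L)=0$, and even $4\cdot\Delta(L)=0$ if $d$ is even. For the
fourth matrix $C$, the determinant is $\pm9$ and $3C^{-1}=C^t$ is integral,
so the elementary divisors are $1,1,3,3$. Thus
$\ker C\simeq A_3\times_SA_3$, and by Proposition \ref{cancel}(2)
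$$\det\pi_*\OO_{\ker C}=2\cdot3^{2g}\cdot\det\pi_*\OO_{A_3}=0.$$
Now \eqref{mat} gives $4d^3\cdot\Delta(L)=0$ in $\Pic(S)[\frac13]$. Since
$\gcd(8,4d^3)=4$ for odd $d$, we have for either parity of $d$
\begin{equation}\label{even}
4\cdot\Delta(L)=0\quad\text{in }\Pic(S)[\tfrac13].
\end{equation}

By \eqref{odd} and \eqref{even}, the element $4\gcd(3,d)\cdot\Delta(L)$ of
$\Pic(S)$ is killed by a power of $2$ and by a power of $3$. Hence it is
zero.
\end{proof}

\section{Passing to an arbitrary base}\label{base}

From now on $S$ is any scheme. Since $\Delta(L)$ commutes with base change,
the next lemma reduces Theorem \ref{main1} to the case just treated. Hilbert
schemes are used for a similar purpose in \cite{FC}, \cite{P} and \cite{T}.
We avoid equivariant line bundles by the approximation device of Totaro and
Edidin--Graham \cite{EG}.

\begin{lem}\label{red}
Let $L$ be an admissible line bundle on $A/S$. There are morphisms
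$S\leftarrow U\to T$, with $T$ quasi-projective over $\Z$, such that
$\Pic(S)\to\Pic(U)$ is injective and $(A_U,L_U)$ is the pull-back of an
abelian scheme over $T$ with an admissible line bundle.
\end{lem}

\begin{proof}
Put $r_n=\rk\pi_*L^n$. Let $W\to S$ be the vector bundle whose points
consist of $r_3+1$ sections of $\pi_*L^3$ and $r_4+1$ sections of
$\pi_*L^4$. Let $U\subset W$ be the open subscheme where these sections
generate both bundles. The $r\times(r+1)$ matrices of rank less than $r$
have codimension $2$, so $W\setminus U$ has codimension $2$ in each fiber of
the smooth morphism $W\to S$. Hence sections of line bundles on $W$ extend
uniquely from $U$ to $W$ (\cite{EGA}, 19.9.8). If a line bundle from $S$
becomes trivial on $U$, we extend the trivialization and its inverse to $W$
and restrict them to the zero section. This proves the injectivity.

As $L^3$ and $L^4$ are relatively very ample, the tautological sections
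embed $A_U$ in $(\PP^{r_3}\times\PP^{r_4})_U$, and $\OO(-1,1)$ restricts to
$L_U$. This embedding and the zero section define a morphism from $U$ to the
projective $\Z$-scheme $Y$ that parametrizes pointed closed subschemes of
$\PP^{r_3}\times\PP^{r_4}$ with Hilbert polynomial $d\cdot(7t)^g$ relative
to $\OO(1,1)$.

A smooth projective pointed family over a connected noetherian base is an
abelian scheme as soon as one geometric fiber is an abelian variety
(\cite{GIT}, Theorem 6.14). So the points of $Y$ whose fiber is an abelian
variety on which $\OO(-1,1)$ is ample form an open subscheme $Y'$, and the
universal family over $Y'$ is an abelian scheme. On it consider
$\LL=\OO(-1,1)\otimes\pi^*e^*\OO(1,-1)$. The bundle
$[-1]^*\LL\otimes\LL^{-1}$ defines a section of the dual abelian scheme; let
$T\subset Y'$ be the closed subscheme where this section is zero. Then $\LL$
is admissible over $T$. Since $L$ is admissible and the group law of an
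abelian scheme is determined by its zero section, $U\to Y$ factors through
$T$, and $\LL$ pulls back to $L_U$.
\end{proof}

\section{Removing the factor $3$}\label{three}

In this section $3$ is invertible on $S$, and $K$ denotes the $3$-primary
part of $\ker\phi_L$. We may assume that the $3$-type is constant. As in
\cite{P}, section 4, we descend $L$ along an isogeny after a covering of
degree prime to $3$. With Theorem \ref{main1} at hand, one isogeny of degree
$3$ is enough.

\begin{prop}\label{desc}
Suppose that the $3$-type of $L$ has at least two entries greater than $1$.
Suppose also that there are sections $\zeta\in\mu_3(S)$ and $h\in K(S)$ of
order exactly $3$ in every fiber. Then $L$ descends to an admissible line
bundle $M$ on $B=A/\langle h\rangle$ such that
$$\Delta(L)=3\cdot\Delta(M).$$
\end{prop}

Let us first derive Theorem \ref{main2}. Let $s$ be the number of entries of
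the $3$-type that exceed $1$. If $s=0$, then $3\nmid d$ and Theorem
\ref{main1} applies. Otherwise $s\ge2$. The choices of $\zeta$ and $h$ are
parametrized by a finite \'etale covering $S'\to S$ of degree $m=2(9^s-1)$.
Over $S'$ we have $4\cdot\Delta(L)=12\cdot\Delta(M)=0$ by Theorem
\ref{main1}, and taking norms gives $4m\cdot\Delta(L)=0$ over $S$. Since
$3\nmid m$ and $12\cdot\Delta(L)=0$, we conclude that $4\cdot\Delta(L)=0$.

\begin{proof}[Proof of Proposition \ref{desc}]
Let $N=3^{n_g}$ be the exponent of $K$. The assumption on the $3$-type means
that $N$ divides $d/3$.

Let $\GG$ be the group scheme of automorphisms of $L$ that cover
translations by points of $K$. This is the part of Mumford's theta group
lying over $K$. It is a central extension of $K$ by $\G_m$ whose commutator
pairing is perfect (\cite{Mu}, \S23), and it acts on $V=\pi_*L$, with $\G_m$
acting by scalars. Commutators in $\GG$ are central and killed by the odd
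number $N$, so $w\mapsto w^N$ is a homomorphism $\GG\to\G_m$. Its kernel $G$
is a finite \'etale extension of $K$ by $\mu_N$. Let $\iota$ be the
involution of $L$ that covers $[-1]$ and is the identity along $e$.
Conjugation by $\iota$ preserves $G$, fixes $\mu_N$ and induces $-1$ on $K$.
Thus for every local section $u$ of $G$,
\begin{equation}\label{inv}
\iota u\iota=c(u)\cdot u^{-1}\quad\text{with }c(u)\in\mu_N.
\end{equation}

The lifts $z$ of $h$ with $z^3=1$ form a $\mu_3$-torsor. They satisfy
$c(z)\in\mu_3$, and $c(az)=a^2c(z)$ for $a\in\mu_3$. So \'etale locally
exactly one of them has $c(z)=1$, and by uniqueness it is defined over $S$.
The quotient of $L$ by the group generated by this $z$ is a line bundle $M$
on $B$. It is relatively ample and trivial along $e$, and it is symmetric
because $\iota$ normalizes $\langle z\rangle$. Write
$$V=V_0\oplus V_1\oplus V_2,$$
where $z$ acts on $V_j$ by $\zeta^j$. Then $V_0=\pi_*M$, and $\iota$
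preserves $V_0$.

We claim that the three summands have isomorphic determinants. Fix $j$. As
the commutator pairing is perfect, \'etale locally there is $w\in G$ with
$zw=\zeta^jwz$. Such a $w$ maps $V_0$ isomorphically onto $V_j$; in
particular $\rk V_0=d/3$. Any other choice has the form $wu$, where $u\in G$
commutes with $z$. Put $\delta=\det(u|_{V_0})$. Taking determinants on $V_0$
in \eqref{inv} gives
$$\delta=c(u)^{d/3}\cdot\delta^{-1}=\delta^{-1},$$
because $N$ divides $d/3$. Also $\delta^N=1$ with $N$ odd, so $\delta=1$.
Hence the local isomorphisms $\det w:\det V_0\to\det V_j$ do not depend on
$w$. They glue over $S$, which proves the claim.

It follows that $\det\pi_*L=3\cdot\det\pi_*M$. Moreover $d=3\cdot\rk\pi_*M$,
and $\om_A=\om_B$ because $A\to B$ is \'etale. Therefore
$\Delta(L)=3\cdot\Delta(M)$.
\end{proof}

\begin{rem}
The arguments of sections \ref{base} and \ref{three} apply without change
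when $S$, and with it $U$, is an algebraic stack; $T$ remains a scheme.
Taking for $S$ the appropriate moduli stack of pairs $(A,L)$, we see that
the trivializations in Theorems \ref{main1} and \ref{main2} can be chosen
compatibly with all base changes, as in \cite{P} and \cite{T}.
\end{rem}

\begin{thebibliography}{EGA}

\bibitem[EG]{EG} D.~Edidin, W.~Graham,
{\it Equivariant intersection theory},
Invent. Math. {\bf 131} (1998), 595--634.

\bibitem[EGA]{EGA} A.~Grothendieck,
{\it \'El\'ements de g\'eom\'etrie alg\'ebrique IV}, quatri\`eme partie,
Publ. Math. IH\'ES {\bf 32} (1967).

\bibitem[FC]{FC} G.~Faltings, C.-L.~Chai,
{\it Degeneration of abelian varieties}, Springer, 1990.

\bibitem[FL]{FL} W.~Fulton, S.~Lang,
{\it Riemann--Roch algebra}, Springer, 1985.

\bibitem[GIT]{GIT} D.~Mumford, J.~Fogarty, F.~Kirwan,
{\it Geometric invariant theory}, 3rd ed., Springer, 1994.

\bibitem[K]{K} A.~Kouvidakis,
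{\it Theta line bundles and the determinant of the Hodge bundle},
arXiv:alg-geom/9604017.

\bibitem[MR]{MR} V.~Maillot, D.~R\"ossler,
{\it On the determinant bundles of abelian schemes},
Compos. Math. {\bf 144} (2008), 495--502.

\bibitem[Mu]{Mu} D.~Mumford,
{\it Abelian varieties}, Oxford University Press, 1970.

\bibitem[P]{P} A.~Polishchuk,
{\it Determinant bundles for abelian schemes},
arXiv:alg-geom/9703021.

\bibitem[PR]{PR} R.~Pink, D.~R\"ossler,
{\it On the Adams--Riemann--Roch theorem in positive characteristic},
with an appendix by B.~K\"ock, arXiv:0812.0254.

\bibitem[T]{T} S.~Tang,
{\it Canonical key formula for projective abelian schemes},
arXiv:1209.3149.

\end{thebibliography}

\end{document}
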